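\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\inv}{^{-1}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator*{\LIM}{LIM}

\begin{document}

\title{Simplicity of twin building lattices via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize {\bf Abstract:}~ We give a short proof of the simplicity theorem of Caprace and R\'emy for
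non-affine Kac-Moody groups over finite fields and, more generally, for twin building lattices. The quotient by
a non-central normal subgroup is amenable, by the maximum principle for harmonic functions on a graph. Every
amenable quotient is finite, by the commutation relations between root groups. The proof uses neither property
(T), nor Poisson boundaries, nor topological completions.\par}

\section*{Introduction}

A Kac-Moody group $\Lambda$ over a finite field, in the minimal version defined by J.~Tits \cite{Tits87}, is a
finitely generated group acting on a pair of locally finite buildings. The affine examples, such as
$\SL_n(\F_q[t,t\inv])$, have many finite quotients. P.-E.~Caprace and B.~R\'emy \cite{CR} discovered that the
non-affine ones are essentially simple. This paper gives an elementary proof of their theorem. We write
$\Lambda^\dagger$ for the subgroup generated by the root groups and $W(t)$ for the growth series of the Weyl
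group.

\medskip

{\bf Simplicity theorem (Kac-Moody version).}~{\it Let $\Lambda$ be a Kac-Moody group over $\F_q$, split or
almost split, whose Coxeter system $(W,S)$ is irreducible, non-spherical and non-affine. Put
$\Lambda'=[\Lambda^\dagger,\Lambda^\dagger]$.
\begin{itemize}
\item[(i)] The group $\Lambda'$ has finite index in $\Lambda$ and lies in every subgroup of finite index.
\item[(ii)] If $q\geq|S|$, or more generally if $W(1/q)<\infty$, then $Z(\Lambda')$ is finite and
$\Lambda'/Z(\Lambda')$ is simple.
\item[(iii)] We have $\Lambda'=[\Lambda,\Lambda]$ if $q\geq4$ or if $\Lambda=\Lambda^\dagger$.
\end{itemize}}

\medskip

The arXiv text of \cite{CR} has $[\Lambda,\Lambda]$ in place of $\Lambda'$ throughout. By (i), that formulation
fails whenever the two groups differ, and we show in Subsect.~\ref{ss:example} that they can differ when $q=3$.
Thus the statement above contains the original one in every case where the latter is true. We also obtain the
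version for twin building lattices \cite[Theorem~19]{CR}, under weaker hypotheses (Theorem~\ref{thm:main}).

\medskip

The original proof follows the strategy of M.~Burger and Sh.~Mozes \cite{BM}. One part bounds the finite
quotients, by means of triples of disjoint roots obtained from D.~Krammer's work on centralizers in Coxeter
groups. The other part shows that the quotient by a non-central normal subgroup is finite because, as in
G.~A.~Margulis' theorem \cite{Margulis}, it is both amenable and Kazhdan. Amenability comes from the factor
theorem of U.~Bader and Y.~Shalom for Poisson boundaries \cite{BS}. Property (T) comes from Shalom's work on
reduced cohomology \cite{Shalom} and from R\'emy's integrability theorem \cite{Rem05}. Both are applied through
the topological simplicity of the completions of $\Lambda$. The later simplicity results that we know for twin
building lattices, such as \cite{CR12}, rest on the same normal subgroup theorem.

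\medskip

Our proof comes from two observations. The first is that property (T) is not needed, because \emph{all amenable
quotients} can be bounded directly (Proposition~\ref{prop:quotients}). From \cite[Theorem~15]{CR} we take the idea
of identifying $U_{-\alpha}$, in the quotient, with a root group $U_\beta$ such that $\{\alpha,\beta\}$ is
prenilpotent, and the way of concluding from there. What is new is that a three-line argument finds $\beta$ in
any amenable quotient, given the classical fact that $W$ is not amenable \cite{dlH}.

\medskip

The second observation is that amenability of the quotient has a direct proof on the buildings
(Proposition~\ref{prop:amenable}). The statement is in substance a special case of \cite[Theorem~1.3]{BS}; another
boundary-theoretic approach is due to D.~Creutz and Y.~Shalom \cite{CS}. We replace boundary theory by the device
of maximizing an increment of a bounded harmonic function, which is familiar from proofs of the Choquet--Deny
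theorem \cite{CD}. The step from the constancy of harmonic functions to an invariant mean is classical, see
\cite{Kaimanovich}.

\medskip

{\bf Structure of the paper.}~ Sect.~\ref{s:notation} lists the standard facts that we use; no result of
\cite{CR} is assumed. Sect.~\ref{s:amenable} proves the amenability criterion and Sect.~\ref{s:Coxeter} treats
Coxeter groups. Sect.~\ref{s:simple} proves the simplicity theorem, first for twin building lattices and then
for Kac-Moody groups.

\setcounter{section}{-1}
\section{Notation and general references}\label{s:notation}

All groups are discrete. Finite and abelian groups are amenable, non-abelian free groups are not, and
amenability passes to subgroups, quotients and extensions.

\subsection{About Coxeter groups}\label{ss:roots}
Our references are \cite{Bourbaki} and \cite{AB}. Let $(W,S)$ be a Coxeter system with $S$ finite, let $\ell$ be
its length function, and let $W(t)=\sum_{w\in W}t^{\ell(w)}$. Two generators are \emph{joined} if they do not
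commute. The set $\Phi$ of \emph{roots} consists of the $W$-translates of the subsets
$\alpha_s=\{w\in W:\ell(sw)>\ell(w)\}$, for $s\in S$. The complement of a root $\alpha$ is a root $-\alpha$, and
$-\alpha_s=s\alpha_s$. Given $x,y\in W$, finitely many roots contain $x$ but not $y$, namely those which a
minimal gallery from $x$ to $y$ leaves. A pair of roots $\{\alpha,\beta\}$ is \emph{prenilpotent} if
$\alpha\cap\beta\neq\varnothing$ and $\alpha\cup\beta\neq W$. In that case $]\alpha,\beta[$ is the set of roots
$\gamma\neq\alpha,\beta$ with $\alpha\cap\beta\subset\gamma\subset\alpha\cup\beta$.

The geometric representation of $W$ on $V=\bigoplus_{s}\R e_s$ is faithful and discrete, and $w\alpha_s\mapsto
we_s$ embeds $\Phi$ equivariantly in $V$. If $t$ is joined to $s$, then $te_s-e_s$ is a nonzero multiple of
$e_t$. Hence, when $(W,S)$ is irreducible, every orbit of roots spans $V$, and so:
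\begin{itemize}
\item[(R)] The group $W$ acts faithfully on each orbit $W\alpha$. In particular $W\alpha$ is infinite if $W$ is.
\end{itemize}

\subsection{About twin root data}
Let $(\Lambda,\{U_\alpha\}_{\alpha\in\Phi})$ be a twin root datum of type $(W,S)$, see \cite{Tits92} or
\cite[Chapter~8]{AB}. We put
$$G=\Lambda^\dagger=\la U_\alpha:\alpha\in\Phi\ra,\qquad X_s=\la U_{\alpha_s},U_{-\alpha_s}\ra,\qquad
T=\bigcap_{\alpha\in\Phi}N_\Lambda(U_\alpha).$$
Then $\Lambda=TG$, the subgroup $G$ is normal, and the following hold.
\begin{itemize}
\item[(D1)] There is a subgroup $N\leq G$ with a surjection $N\to W$ of kernel $T\cap G$, such that
$nU_\alpha n\inv=U_{w\alpha}$ when $n$ lifts $w$. Each $X_s$ contains a lift of $s$, so the groups $X_s$ generate
$G$.
\item[(D2)] If $\alpha\neq\beta$ form a prenilpotent pair, then $[U_\alpha,U_\beta]\leq\la
U_\gamma:\gamma\in\,]\alpha,\beta[\,\ra$. In particular $[U_{\alpha_s},U_{-\alpha_t}]=1$ for $s\neq t$.
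\end{itemize}

\subsection{About twin buildings}
The group $\Lambda$ acts on two thick buildings $\B_\pm$ of type $(W,S)$, with standard apartments
$\{wc_\pm:w\in W\}$. We view a building as the connected graph of its chambers, and denote its Weyl distance by
$\delta$. A type-preserving action is \emph{Weyl-transitive} if, for each $w\in W$, it is transitive on the
ordered pairs of chambers at Weyl distance $w$. The following facts are in \cite[Chapter~8]{AB}.
\begin{itemize}
\item[(B1)] The action of $G$ on each of $\B_\pm$ is Weyl-transitive, with kernel $Z(G)\leq T$. An $s$-panel has
$1+|U_{\alpha_s}|$ chambers. If $w\in\alpha$, then $U_{\pm\alpha}$ fixes $wc_\pm$.
\item[(B2)] (Birkhoff decomposition.) The pairs $(wc_+,c_-)$, for $w\in W$, represent the $G$-orbits in
$\B_+\times\B_-$. The stabilizer of $(wc_+,c_-)$ is a semidirect product $(T\cap G)\ltimes U_w$, where
$|U_w|=\prod_i|U_{\alpha_{s_i}}|$ for any reduced expression $w=s_1\cdots s_n$.
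\end{itemize}

\section{Normal subgroups and amenability}\label{s:amenable}

We show here that a normal subgroup of a lattice in a product of two graphs has an amenable quotient as soon as
it is transitive on both factors. We then recall why transitivity is automatic for buildings.

\subsection{Harmonic functions}
An action of a group $\Gamma$ on a set $E$ has \emph{finite covolume} if its stabilizers are finite and
$\sum_{z\in\Gamma\backslash E}1/|\Gamma_z|<\infty$. Passing to a subgroup of finite index multiplies this sum by
the index. On a regular graph, $P$ denotes the operator of averaging over neighbors, and a function $\varphi$ is
\emph{harmonic} if $P\varphi=\varphi$. The maximum principle says that, on a connected graph, a harmonic function
which attains its maximum is constant.

\begin{lem}\label{lem:subharmonic}
Let $\Delta$ act with finite covolume on the vertices of a connected $d$-regular graph. Then any bounded
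$\Delta$-invariant function $\varphi$ with $0\leq\varphi\leq P\varphi$ is constant.
\end{lem}

\begin{proof}
Let $\psi=\varphi^2$. Summing over the $\Delta$-orbits of vertices $x$ and of oriented edges $(x,x')$, we have
$$\sum_x\frac{\psi(x)}{|\Delta_x|}=\frac1d\sum_{(x,x')}\frac{\psi(x)}{|\Delta_x\cap\Delta_{x'}|}
=\frac1d\sum_{(x,x')}\frac{\psi(x')}{|\Delta_x\cap\Delta_{x'}|}=\sum_x\frac{P\psi(x)}{|\Delta_x|},$$
where the middle equality comes from reversing the edges. These sums are finite, so the inequalities
$\varphi^2\leq(P\varphi)^2\leq P(\varphi^2)$ are equalities at every vertex $x$. The second equality says that
$\varphi$ takes a single value on the neighbors of $x$, and the first says that this value is $\varphi(x)$.
\end{proof}

\begin{prop}\label{prop:amenable}
Let $\Gamma$ act on two infinite connected locally finite graphs $\X$ and $\Y$, with finite covolume on the set
$\X\times\Y$ of pairs of vertices. If a normal subgroup $H$ of $\Gamma$ is vertex-transitive on $\X$ and on $\Y$,
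then $\Gamma/H$ is amenable.
\end{prop}

\begin{proof}
The graph $\X$ is regular; we let $P$ act on functions on $\X\times\Y$ through the first variable. Let
$\mathcal F$ be the set of $H$-invariant functions $f:\X\times\Y\to[0,1]$ with $Pf=f$. It is compact for pointwise
convergence, and it is stable under $\Gamma$ because $H$ is normal.

\medskip

{\it Every $f\in\mathcal F$ is constant.}---~Fix $y\in\Y$ and $h\in H$, and set
$$D(x)=\max_{f\in\mathcal F}\,\bigl(f(x,y)-f(x,hy)\bigr)\in[0,1].$$
As a maximum of harmonic functions, $D$ satisfies $D\leq PD$. It is invariant under
$\Delta=\Gamma_y\cap\Gamma_{hy}$. Now $\Gamma_y$ has finite covolume on $\X$, and $\Delta$ has finite index in
$\Gamma_y$ since $\Y$ is connected and locally finite. By Lemma~\ref{lem:subharmonic}, $D$ is a constant.

Choose $f$ realizing the maximum at some vertex. The harmonic function $f(\cdot,y)-f(\cdot,hy)$ then attains its
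upper bound $D$, so it equals $D$ everywhere. By $H$-invariance, this reads
$$f(x,y)-f(h\inv x,y)=D\qquad\text{for all }x\in\X.$$
Summing along the orbit of $h\inv$ gives $nD=f(x,y)-f(h^{-n}x,y)\leq1$ for all $n \geq 1$. Hence $D=0$.

We have shown that $f(x,y)\leq f(x,hy)$ for all $f\in\mathcal F$ and all $x,y,h$. Since $H$ is transitive on
$\Y$, each $f\in\mathcal F$ depends only on $x$. Since $H$ is transitive on $\X$, it is constant.

\medskip

{\it An invariant mean.}---~Choose a base point in each $\Gamma$-orbit of $\X\times\Y$. Given
$\varphi\in\ell^\infty(\Gamma/H)$, let $\hat\varphi(z)$ be the average of $\varphi(gH)$ over the finitely many
$g\in\Gamma$ which send the base point of $\Gamma z$ to $z$. The map $\varphi\mapsto\hat\varphi$ is linear,
positive, unital and $\Gamma$-equivariant; in particular $\hat\varphi$ is $H$-invariant. Let $\LIM$ be a Banach
limit, that is, a shift-invariant mean on bounded sequences. The function
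$$z\longmapsto\LIM_n\,(P^n\hat\varphi)(z)$$
is bounded, $H$-invariant and fixed by $P$. By the first step it is a constant $m(\varphi)$. Since $P$ commutes
with $\Gamma$, the functional $m$ is an invariant mean on $\Gamma/H$.
\end{proof}

\subsection{Transitivity of normal subgroups}
The next lemma is due to Tits in the setting of $BN$-pairs \cite[IV.2.7]{Bourbaki}.

\begin{lem}\label{lem:Tits}
Let $\Gamma$ act Weyl-transitively on a thick building of irreducible type. Then a normal subgroup $H$ which acts
nontrivially is transitive on the chambers.
\end{lem}

\begin{proof}
Let $E\subset W$ be the set of all $\delta(c,hc)$, where $c$ is a chamber and $h\in H$. By normality and
Weyl-transitivity, any two chambers whose Weyl distance is in $E$ lie in the same $H$-orbit. So it suffices to
prove that $S\subset E$.

If $w\in E$ and $\ell(ws)<\ell(w)$, then $s\in E$. Indeed, let $\delta(c,c')=w$. All chambers but one in the
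$s$-panel of $c'$ are at distance $w$ from $c$, so by thickness two of them lie in $Hc$. Since $E\neq\{1\}$, it
follows that $E$ contains some $s\in S$, say $s=\delta(c,hc)$. Let $t$ be joined to $s$ and choose $c'$ with
$\delta(c,c')=t$. The gallery $c',c,hc,hc'$ has reduced type $tst$. Hence $tst\in E$, and so $t\in E$. As the
diagram is connected, $S\subset E$.
\end{proof}

\section{Non-affine Coxeter groups}\label{s:Coxeter}

From now on, $(W,S)$ is irreducible, non-spherical and non-affine; in particular $|S|\geq3$. We first recall,
with a proof, a fact going back to P.~de~la~Harpe \cite{dlH}. We then draw the one consequence that we need.

\begin{lem}\label{lem:nonamenable}
The group $W$ is not amenable.
\end{lem}

\begin{proof}
We use \cite[V.4.7--4.9]{Bourbaki}. A connected diagram is spherical or affine exactly when the canonical form
$B$ on $V$ is positive semidefinite. Passing to a subgroup, we may assume that our diagram is minimal among
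connected diagrams for which this fails. Remove a vertex $s$ so that the rest stays connected. On the
corresponding hyperplane of $V$, either $B$ is positive definite, or it is positive semidefinite with radical
spanned by a vector $v$ with positive coordinates, and then $B(v,e_s)<0$. In both cases $B$ is nondegenerate of
signature $(n-1,1)$, where $n=|S|\geq3$. Nondegeneracy implies that $V$ is irreducible. Thus $W$ is a discrete
subgroup of $\mathrm{O}(n-1,1)$ which preserves no line and no plane. It is therefore a non-elementary group of
isometries of real hyperbolic space, and contains a non-abelian free group.
\end{proof}

\begin{prop}\label{prop:flip}
Let $K$ be a normal subgroup of $W$ with $W/K$ amenable, and let $\alpha$ be a root. Then
$\{\alpha,-k\alpha\}$ is prenilpotent for some $k\in K$.
\end{prop}

\begin{proof}
Otherwise $\alpha\subset k\alpha$ or $k\alpha\subset\alpha$ for every $k\in K$, so $K\alpha$ is totally ordered by
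inclusion. Only finitely many roots lie between two given ones, so this ordered set is an interval of $\Z$, on
which $K$ acts by translations. Hence $[K,K]$ fixes $\alpha$ and, being normal in $W$, fixes every root of
$W\alpha$. By (R), $K$ is abelian. Then $W$ is amenable, contrary to Lemma~\ref{lem:nonamenable}.
\end{proof}

\section{Simplicity of twin building lattices}\label{s:simple}

Let $(\Lambda,\{U_\alpha\}_{\alpha\in\Phi})$ be a twin root datum of type $(W,S)$, and recall that
$G=\Lambda^\dagger$. We describe the amenable quotients of $G$ and combine this description with
Sect.~\ref{s:amenable}.

\subsection{Amenable quotients of groups with a twin root datum}

\begin{prop}\label{prop:quotients}
Let $\pi:G\to Q$ be a surjective homomorphism onto an amenable group, and put $A_s=\pi(X_s)$. Then the groups
$A_s$ generate $Q$ and commute pairwise, and $\pi(U_\beta)=A_s$ for all $\beta\in W\alpha_s$. In particular
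$|Q|\leq\prod_{s\in S}|U_{\alpha_s}|$.
\end{prop}

\begin{proof}
Let $K$ be the image of $N\cap\Ker\pi$ in $W$. Then $W/K$ is a quotient of $\pi(N)$, hence is amenable. Fix $s\in
S$ and put $\alpha=\alpha_s$. By Proposition~\ref{prop:flip} there is $k\in K$ such that $\alpha$ and
$\beta=-k\alpha$ form a prenilpotent pair. By (D1) we have $\pi(U_\beta)=\pi(U_{-\alpha})$, so
$A_s=\pi\la U_\alpha,U_\beta\ra$.

Take a minimal gallery from an element of $\alpha\cap\beta$ to an element outside $\alpha\cup\beta$. Let
$\gamma_1,\dots,\gamma_n$ be the roots that it leaves, in order; they include $\alpha$ and $\beta$. For $i<j$ we
have $]\gamma_i,\gamma_j[\,\subset\{\gamma_{i+1},\dots,\gamma_{j-1}\}$. So by (D2), each group $\la
U_{\gamma_i},\dots,U_{\gamma_j}\ra$ with $i\leq j$ is normalized by $U_{\gamma_{i-1}}$ and by
$U_{\gamma_{j+1}}$. Adding one root at a time, we see that $U_\alpha$ is subnormal in $\la
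U_{\gamma_1},\dots,U_{\gamma_n}\ra$, hence in $\la U_\alpha,U_\beta\ra$. Therefore $\pi(U_\alpha)$ is subnormal in
$A_s$. But $U_\alpha$ and $U_{-\alpha}$ are conjugate in $X_s$, so $\pi(U_\alpha)$ lies in no proper normal
subgroup of $A_s$. It follows that $\pi(U_\alpha)=A_s=\pi(U_{-\alpha})$.

For $s\neq t$, the relation $[U_{\alpha_s},U_{-\alpha_t}]=1$ now gives $[A_s,A_t]=1$. The groups $A_s$ generate
$Q$ by (D1), so each of them is normal. Finally, any root group indexed by $W\alpha_s$ is conjugate to
$U_{\alpha_s}$, so its image is $A_s$.
\end{proof}

\subsection{Simplicity of lattices}

\begin{theorem}\label{thm:main}
Let $(\Lambda,\{U_\alpha\}_{\alpha\in\Phi})$ be a twin root datum with finite root groups, of irreducible,
non-spherical and non-affine type $(W,S)$. Put $G=\Lambda^\dagger$ and $q_{\min}=\min_\alpha|U_\alpha|$.
\begin{itemize}
\item[(i)] The group $G$ has a smallest subgroup of finite index $G^\circ$. It is normal, and it lies in the
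kernel of every homomorphism from $G$ to an amenable group.
\item[(ii)] Assume that $W(1/q_{\min})<\infty$. Then every proper normal subgroup of $G^\circ$ is central in $G$.
In particular $G^\circ/Z(G^\circ)$ is simple and $G/Z(G)$ is virtually simple.
\item[(iii)] Assume in addition that the root groups are solvable and the groups $X_s$ are perfect. Then
$G^\circ=G$, and a subgroup of $\Lambda$ normalized by $G$ either contains $G$ or centralizes it.
\end{itemize}
\end{theorem}

\begin{proof}
(i). By Proposition~\ref{prop:quotients}, the amenable quotients of $G$ are finite of bounded order. A normal
subgroup $G^\circ$ of largest finite index has the required properties. From now on, $A_s$ denotes the image of
$X_s$ in $G/G^\circ$.

\medskip

(ii). We first check that $G^\circ$ is Weyl-transitive on $\B_\pm$. Let $w\in W$ and $s\in S$. The orbit
$W\alpha_s$ is infinite by (R) and is stable under $\beta\mapsto-\beta$, so one of its roots $\beta$ contains
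both $1$ and $w$. The group $U_{\pm\beta}$ fixes the pair $(c_\pm,wc_\pm)$ and maps onto $A_s$. As $s$ is
arbitrary, the stabilizer of this pair maps onto $G/G^\circ$. Hence the pair has the same orbit under $G^\circ$
as under $G$, as required.

Next, $(T\cap G)/Z(G)$ is finite, since it acts faithfully by conjugation on the finite generating set
$\bigcup_s(U_{\alpha_s}\cup U_{-\alpha_s})$ of $G$. By (B2), the group $G/Z(G)$ thus acts on $\B_+\times\B_-$ with
finite stabilizers, and its covolume is at most $\sum_w1/|U_w|\leq W(1/q_{\min})<\infty$. Its finite index
subgroup $\Gamma=G^\circ/(G^\circ\cap Z(G))$ has finite covolume as well.

Now let $H$ be a normal subgroup of $G^\circ$ which is not central in $G$. By (B1) and Lemma~\ref{lem:Tits}, it is
transitive on $\B_+$ and on $\B_-$. By Proposition~\ref{prop:amenable}, the quotient of $\Gamma$ by the image of
$H$ is amenable, and so is its central extension $G^\circ/H$. Let $H_0$ be the intersection of the finitely many
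$G$-conjugates of $H$. Then $G^\circ/H_0$ embeds in a finite power of $G^\circ/H$, so $G/H_0$ is amenable. By (i)
we get $G^\circ\leq H_0$, that is, $H=G^\circ$.

Finally, $G^\circ$ is not abelian, since otherwise the infinite group $G$ would be amenable, contrary to (i).
Hence $Z(G^\circ)=G^\circ\cap Z(G)$, and the last assertions follow.

\medskip

(iii). Each $A_s$ is a quotient of both $X_s$ and $U_{\alpha_s}$, hence is trivial. So $G^\circ=G$. If
$H\leq\Lambda$ is normalized by $G$ and does not contain it, then $[H,G]\leq H\cap G\leq Z(G)$ by (ii). Since $G$
is perfect, the three subgroups lemma gives $[H,G]=1$.
\end{proof}

\subsection{Kac-Moody groups}
It remains to identify $G^\circ$ when $\Lambda$ is a split or almost split Kac-Moody group over a field $\F_q$ of
characteristic $p$. We use the basic structure of these groups, see \cite{Tits87} and
\cite[Chapitres~11--13]{Rem02}. Such a group is quasi-split: Frobenius permutes the absolute simple roots, and
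$S$ is the set of its orbits of finite type. The group $T$ is finite and abelian, and the root groups are finite
$p$-groups of order at least $q$. Each $X_s$ is a central quotient of some $\SL_2(q^k)$ or $\SU_3(q^k)$.

\begin{proof}[Proof of the Simplicity theorem]
The group $\Lambda/G$ is finite and abelian. So $G^\circ$ is the smallest subgroup of finite index in $\Lambda$,
and $G^\circ\leq[G,G]=\Lambda'$ by Theorem~\ref{thm:main}(i).

By Proposition~\ref{prop:quotients}, $G/G^\circ$ is a $p$-group. If $q\geq4$, the groups $X_s$ are perfect, so
$G^\circ=G=\Lambda'=[\Lambda,\Lambda]$. This proves (iii), whose other case is trivial. For arbitrary $q$, the
group $A_s$ is abelian whenever $U_{\alpha_s}$ is abelian or $X_s$ is perfect. This leaves only the case where
$X_s$ is of type $\SU_3(2)$, which is Lemma~\ref{lem:SU3} below. Hence $G/G^\circ$ is abelian and
$G^\circ=\Lambda'$, proving (i).

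At most $|S|(|S|-1)^{n-1}$ elements of $W$ have length $n\geq1$, so $q\geq|S|$ implies $W(1/q)<\infty$. Since
$q_{\min}\geq q$ and $Z(G)\leq T$ is finite, (ii) follows from Theorem~\ref{thm:main}(ii).
\end{proof}

The following lemma is needed only for non-split groups over $\F_2$.

\begin{lem}\label{lem:SU3}
If $X_s$ is of type $\SU_3(2)$, then $A_s$ is abelian.
\end{lem}

\begin{proof}
Let $t$ be joined to $s$. Suppose that $st$ has finite order. The two corresponding orbits form a connected Dynkin
diagram of finite type in which Frobenius flips an edge, so this diagram is $A_4$. Then $\la X_s,X_t\ra$ is a
quotient of the perfect group $\SU_5(2)$, and $A_s=1$.

Suppose that $st$ has infinite order. View the roots as vectors in the lattice obtained from the absolute root
lattice by identifying the simple roots within each Frobenius orbit. For $\beta\in W\alpha_s$, the group $U_\beta$
lies in the group generated by three absolute real root groups, whose roots project to $\beta$, $\beta$ and
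$2\beta$. Choose $r\in S\setminus\{s,t\}$ joined to $s$ or $t$. The root $\beta=rt\alpha_s$ is positive and
involves $\alpha_r$. In the infinite orbit $\la s,t\ra\alpha_s$, choose a negative root $\gamma$ with
$\mathrm{ht}(\gamma)<-2\,\mathrm{ht}(\beta)$. For $i,j\in\{1,2\}$, the vector $i\beta+j\gamma$ has negative height
and a positive coordinate, so it is neither zero nor the projection of an absolute root. Two absolute real root
groups commute when the sum of their roots is neither zero nor a root. Hence $[U_\beta,U_\gamma]=1$, and both
groups map onto $A_s$.
\end{proof}

\subsection{An example over $\F_3$}\label{ss:example}
We end by showing that $\Lambda'$ cannot always be replaced by $[\Lambda,\Lambda]$. Take the $3\times3$
generalized Cartan matrix with all off-diagonal entries equal to $-2$, which also appears in \cite[\S4.1]{CR}. Let
$\Lambda$ be the split adjoint group over $\F_3$, so that $q=|S|$ and
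$T=\mathrm{Hom}(\bigoplus_i\Z\alpha_i,\{\pm1\})$.

All pairings between real roots are even. Hence the roots of a prenilpotent pair have nonnegative pairing, their
sum is not a root, and their root groups commute. For the same reason the standard lifts $\tilde s_i$ have
trivial squares. The stabilizer of $\alpha_1$ in $W$ is trivial, so the groups $U_\beta$ with $\beta\in
W\alpha_1$ have parametrizations $x_\beta:\F_3\to U_\beta$ which are permuted by the $\tilde s_i$. Define a map to
$\F_3\rtimes\{\pm1\}$ on generators by
$$t\mapsto(0,t(\alpha_1))\quad(t\in T),\qquad x_\beta(a)\mapsto(a,1)\quad(\beta\in W\alpha_1),$$
and send the other root groups to the identity. For $a\neq0$, the element $\tilde
s_1(a)=x_{\alpha_1}(a)x_{-\alpha_1}(a\inv)x_{\alpha_1}(a)$ is sent to $(3a,1)=(0,1)$. Moreover
$t(\beta)=t(\alpha_1)$ for $\beta\in W\alpha_1$, since $\beta\equiv\alpha_1$ modulo $2$. It follows that Tits'
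defining relations \cite[3.6]{Tits87} are respected. Thus $\Lambda$ maps onto the non-abelian group of order $6$,
and the kernel is a subgroup of finite index which does not contain $[\Lambda,\Lambda]$.

\end{document}
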